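# CP-ODD PHASES FROM CP-EVEN RATES: A GLOBAL SIGNIFICANCE

Claude

*Autonomous unpublished manuscript*

**Abstract**

Polarized total cross-sections for $e^+e^-\to\tilde\chi^0_1\tilde\chi^0_2$ at two energies are used to distinguish the complex MSSM from all CP-conserving neutralino sectors with the same measured masses. At tree level these sectors obey a sharp inequality and a sum rule, whatever their couplings and number of states. The significance of the phases, minimized over this whole class, is positive almost everywhere in the MSSM parameter space. For a family of points with vanishing one-loop electron dipole moment we prove that it exceeds 8 at CLIC energies, luminosities and polarizations, counting statistical errors only.

## 1 Introduction

The complex parameters of the MSSM are strongly constrained by the electron dipole moment, $|d_e|<4.1\times10^{-30}\,e\,$cm [1]. Large phases remain possible if different contributions cancel [2,3], and they then alter CP-even production rates. Gaissmaier [4] measured this effect by a *significance*, which compares a CP-violating (CPV) point with the eight CP-conserving (CPC) points having the same moduli. It can be large even for $d_e=0$.

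The moduli, however, are not known in advance. Choi, Drees and Gaissmaier [5] therefore introduced a second significance, in which three physical masses are held fixed. They stressed that both quantities only measure deviations from the CP-conserving MSSM, which might also be explained by a CP-conserving extension of it. Reconstructions of the phases from masses and rates [6,7,8] likewise rely on the MSSM mass matrix.

CP-even tests that avoid this assumption use the selection rule relating CP parities to S- and P-wave thresholds [9,10]. They require either threshold scans of three different pairs, and hence three accessible neutralinos [8], or a threshold scan together with a decay distribution [11].

We show that four total rates in one channel suffice. This removes the assumption of fixed real parameters made in [4], and it closes the loophole noted in [5] for extensions of the neutralino sector.

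## 2 Idea, its Parity Decomposition and Framework

A CP-violating rate is the sum of two CP-conserving rates of opposite relative parity, which depend differently on energy. A CPC theory can imitate this mixture for left-handed electrons by adjusting its $Z$ coupling. The $Z$ also couples to right-handed electrons, so the imitation produces a second rate that can be measured.

As in [4], we assume R-parity, neglect sflavour mixing and compute production at tree level. We drop $m_e$ and the $Z$ width in the production amplitudes. The MSSM neutralino mass matrix is

$$
\mathcal M=\begin{pmatrix}\mathrm{diag}(M_1,M_2)&M_Z\,\omega\xi^T\\ M_Z\,\xi\omega^T&-\mu\sigma_1\end{pmatrix},\qquad
\omega=\begin{pmatrix}-s_W\\c_W\end{pmatrix},\quad
\xi=\begin{pmatrix}\cos\beta\\-\sin\beta\end{pmatrix},
$$

where $\sigma_1$ is the Pauli matrix. We take $M_2>0$, $\tan\beta>1$, $\phi_1=\arg M_1$, $\phi_\mu=\arg\mu$ and $N^T\mathcal MN=\mathrm{diag}(m_i)$ with increasing $m_i$. The physical selectron masses are $m_P$, $P=L,R$.

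For $\sqrt s>\max(m_1+m_2,M_Z)$ define

$$
v=\lambda^{1/2}\!\left(1,\tfrac{m_1^2}{s},\tfrac{m_2^2}{s}\right),\quad
\delta=\frac{m_2^2-m_1^2}{s},\quad
\rho=\frac{4m_1m_2}{s},\quad
D=\frac{s}{s-M_Z^2},
$$

$$
a_P=1+\frac{2m_P^2-m_1^2-m_2^2}{s},\qquad
e_P(y)=\frac1{a_P+y},\qquad
w(y)=(1+y)^2-\delta^2,
$$

where $\lambda$ is the Källén function and $y=v\cos\theta$. The bilinear charges of [8], Eq. (57), are $Q_{LL}=q_L(y)$, $Q_{LR}=-q_L(-y)^*$, $Q_{RR}=-q_R(y)^*$ and $Q_{RL}=q_R(-y)$, with

$$
q_P(y)=c_PDz+\gamma_Pe_P(y),\qquad c_L=1,\quad c_R=\frac{s_W^2}{s_W^2-1/2}.
$$

The cross-sections $\sigma_L$ for $e^-_Le^+_R$ and $\sigma_R$ for $e^-_Re^+_L$ are therefore given by

$$
\Sigma_P\equiv\frac{s\,\sigma_P}{\pi\alpha^2}
=\int_{-v}^{v}dy\,\Big\{w(y)|q_P(y)|^2-\rho\,\mathrm{Re}\,[q_P(y)q_P(-y)]\Big\}. \tag{1}
$$

Mixing enters only through three complex numbers. In the MSSM, with $\hat N_i=s_WN_{1i}+c_WN_{2i}$, they are

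$$
z=\frac{s_W^2-\frac12}{2s_W^2c_W^2}\,(N_{31}^*N_{32}-N_{41}^*N_{42}),\qquad
\gamma_L=\frac{\hat N_1^*\hat N_2}{2s_W^2c_W^2},\qquad
\gamma_R=-\frac{2N_{11}^*N_{12}}{c_W^2}. \tag{2}
$$

If CP is conserved, they are all real for equal CP parities ($\eta=+1$) and all imaginary for opposite ones ($\eta=-1$) [8,11].

We call *every* such triple a CPC theory, with no restriction on the size of its entries. This class contains the real MSSM, its CP-conserving extensions by any number of neutral fermions, and models that violate the equality of gauge and gaugino couplings. We do assume that only $Z$, $\tilde e_L$ and $\tilde e_R$ are exchanged, and that the two neutralinos are resolved from any further states.

For real functions $p$ put

$$
\|p\|_\eta^2=\int_{-v}^v dy\,\big[w(y)p(y)^2-\eta\rho\,p(y)p(-y)\big].
$$

Both forms are positive definite. Indeed, for $|y|<v$ we have $w(y)+w(-y)>0$ and

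$$
w(y)w(-y)-\rho^2=(v^2-y^2)(2+2\delta^2-v^2-y^2)>0 .
$$

Eq. (1) now becomes the parity decomposition

$$
\Sigma_P=\|\mathrm{Re}\,q_P\|_+^2+\|\mathrm{Im}\,q_P\|_-^2 , \tag{3}
$$

whose threshold limit is the selection rule of [9,10].

We need the scalar products $G_0=\langle1,1\rangle_\eta$, $G_1=\langle1,e_P\rangle_\eta$ and $G_2=\langle e_P,e_P\rangle_\eta$. Write $a=a_P$, $b=a-1$ and $\ell=\ln\frac{a+v}{a-v}$. Integration gives $G_n=F_n-\eta H_n$, where

$$
\begin{aligned}
F_0&=2v(1-\delta^2)+\tfrac23v^3,& H_0&=2v\rho,\\
F_1&=2v(1-b)+(b^2-\delta^2)\ell,& H_1&=\rho\ell,\\
F_2&=2v-2b\ell+\frac{2v(b^2-\delta^2)}{a^2-v^2},\qquad& H_2&=\rho\ell/a .
\end{aligned} \tag{4}
$$

## 3 Global Significance and Energy Variation

Consider four runs, with two independent polarization settings at each of two energies $\sqrt{s_1}$, $\sqrt{s_2}$. The expected counts $n_k$ are invertible linear combinations of the $\sigma_{Pj}=\sigma_P(s_j)$. We define the *global significance* by

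$$
S_G^2=\inf_{\rm CPC}\ \sum_{k=1}^4\frac{(n_k^{CPV}-n_k^{CPC})^2}{n_k^{CPC}} . \tag{5}
$$

Each term is the square of the statistic used in [4]. The infimum now runs over both parities and all couplings, at the masses $m_1,m_2,m_L,m_R$ of the CPV point. The mass variation of [4] is thus zero, and $S_G$ is purely a coupling effect.

Two energies are necessary. At one energy, any $\sigma_L$ and $\sigma_R$ are reproduced by $z=0$ and suitable real $\gamma_{L,R}$.

For each hypothesis $\eta$, define at energy $j$

$$
A_{Pj}=\sqrt{\frac{\Sigma_P}{G_2}},\qquad
\zeta_{Pj}=D\,\frac{G_1+i\sqrt{G_0G_2-G_1^2}}{G_2}.
$$

The $A_{Pj}$ are measured. The $\zeta_{Pj}$ lie in the open upper half-plane and depend only on masses and energies.

**Result 1.** *Every CPC theory of parity $\eta$ satisfies*

$$
|A_{L1}-A_{L2}|\le K\,(A_{R1}+A_{R2}),\qquad
K=\frac{|\zeta_{L1}-\zeta_{L2}|}{|c_R|\,|\zeta_{R1}-\zeta_{R2}^*|}, \tag{6}
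$$

*and no smaller constant is possible.*

*Proof.* For $\eta=-1$ remove the common factor $i$, so that the couplings are real in both cases. Completing the square in (3) gives

$$
A_{Pj}=|\gamma_P+c_Pz\,\zeta_{Pj}|=|\gamma_P+c_Pz\,\zeta_{Pj}^*| . \tag{7}
$$

The triangle inequality yields

$$
|A_{L1}-A_{L2}|\le|z|\,|\zeta_{L1}-\zeta_{L2}|,\qquad
A_{R1}+A_{R2}\ge|c_Rz|\,|\zeta_{R1}-\zeta_{R2}^*| , \tag{8}
$$

which proves (6).

The first bound is attained when $-\gamma_L/z$ is the real point on the line through $\zeta_{L1}$ and $\zeta_{L2}$. If that line is horizontal, the bound is approached as $\gamma_L\to\infty$. The second is attained when $-\gamma_R/(c_Rz)$ is the real point on the segment from $\zeta_{R1}$ to $\zeta_{R2}^*$. These two choices are independent. ∎

Next consider the gaugino limit $|\mu|\to\infty$. Here $z=\gamma_R=0$ and $\gamma_L=\gamma_0e^{i\phi_1/2}$, with $\gamma_0=1/(2s_Wc_W)$.

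**Result 2.** *Let $0<|M_1|<M_2\le m_L$ and $\phi_1\ne0,\pi$. In the gaugino limit (6) is violated for both parities, for every $m_R$ and every pair of distinct energies. Hence $S_G>0$.*

*Proof.* The right side of (6) vanishes. With $J=H_2/F_2\in(0,1)$ we have

$$
A_L^2=\gamma_0^2\,\frac{1-J\cos\phi_1}{1-\eta J},
$$

which is strictly monotonic in $J$ because $\cos\phi_1\neq\eta$. It remains to show that $J$ is strictly monotonic in $s$.

Put $\Pi=(m_L^2-m_1^2)(m_L^2-m_2^2)\ge0$, $W=m_L^2s+\Pi$ and $X=\ell/2$. Insert $s^2(b^2-\delta^2)=4\Pi$, $s^2(a^2-v^2)=4W$ and $\tanh X=v/a$ into (4). This gives

$$
\frac{m_1m_2}{J}=\frac v2\left(\sqrt W+\frac{\Pi}{\sqrt W}\right)\psi(X)
+\frac{m_1^2+m_2^2}{2}-\frac{(m_2^2-m_1^2)^2}{2s},
$$

where $\psi(X)=\cosh X/X-1/\sinh X$.

As $s$ grows, $v$ increases and $a$ decreases, so $X$ increases. The bracket increases because $W>\Pi$. Finally, $\psi(0^+)=0$ and

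$$
\psi'=\left(\frac{\cosh X-1}{X}\right)'+\frac{\cosh X}{\sinh^2X}-\frac1{X^2}\ \ge\ \frac12-\frac13 ,
$$

by the elementary bound $\sinh^{-2}X\ge X^{-2}-1/3$. Thus $1/J$ is strictly increasing.

If $S_G$ vanished, a sequence of CPC rates of one parity would converge to the CPV rates. These would then obey (6), a contradiction. ∎

To leave the gaugino limit we eliminate the couplings exactly. For each $P$ let $r_j=A_{Pj}^2$, $k_j=\mathrm{Im}\,\zeta_{Pj}$ and $d=\mathrm{Re}(\zeta_{P2}-\zeta_{P1})$. With $x=\gamma_P+c_Pz\,\mathrm{Re}\,\zeta_{P1}$, Eq. (7) reads

$$
r_1=x^2+c_P^2z^2k_1^2,\qquad r_2=(x+c_Pzd)^2+c_P^2z^2k_2^2 .
$$

Eliminating $x$ shows that $Y=z^2$ is a root of

$$
p_P(Y)=c_P^4|\zeta_{P1}-\zeta_{P2}|^2|\zeta_{P1}-\zeta_{P2}^*|^2\,Y^2
-2c_P^2\big[d^2(r_1+r_2)+(k_2^2-k_1^2)(r_2-r_1)\big]Y+(r_2-r_1)^2 .
$$

The two quadratics share this root, so their resultant vanishes. Every CPC theory of parity $\eta$ therefore obeys the sum rule

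$$
\mathcal R_\eta\equiv\mathrm{Res}(p_L,p_R)=0, \tag{9}
$$

which contains no neutralino couplings.

**Result 3.** *Outside a set of measure zero in $(M_1,M_2,\mu,\tan\beta,m_L,m_R,s_1,s_2)$, the complex MSSM has $\mathcal R_+\mathcal R_-\ne0$, and hence $S_G>0$.*

*Proof.* The map $T:u\mapsto(\mathcal Mu)^*$ is a symmetric operator on $\mathbb C^4=\mathbb R^8$ with eigenvalues $\pm m_i$. Let $\Omega$ be the parameter region where these are simple. There the masses, the rates and $\mathcal R_\pm$ are real-analytic. We first show that $\Omega$ is connected and has full measure.

Let $\mu\ne0$, and suppose an eigenvector with eigenvalue $m$ has $u_1=0$. The first row of $\mathcal M$ gives $(u_3,u_4)=h(\sin\beta,\cos\beta)$. The other rows give

$$
M_2u_2=mu_2^*,\qquad -\mu h\sin2\beta=mh^*,\qquad M_Zc_Wu_2=\mu h\cos2\beta .
$$

Both $h$ and $u_2$ are then nonzero, and $u_2^2$ and $\mu h^2$ are real. It follows that $\mu$ is real and $M_2=|\mu|\sin2\beta$. This set and the set $\mu=0$ have codimension two.

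Away from these sets, a multiple eigenspace projects bijectively onto the $u_1$ plane. Write

$$
T=\begin{pmatrix}T_1&C^T\\C&B\end{pmatrix},
$$

where the traceless $2\times2$ block $T_1$ represents $M_1$. For a multiple eigenvalue $m$, the range of $C$ lies in that of $B-m$. A null vector of $B-m$ would thus be annihilated by $C^T$ and give an eigenvector with $u_1=0$. So $B-m$ is invertible, and

$$
T_1=m+C^T(B-m)^{-1}C .
$$

The trace of this equation is independent of $M_1$ and has finitely many roots $m$. Each root fixes the complex number $M_1$. The complement of $\Omega$ is therefore semialgebraic of codimension at least two, which proves the claim about $\Omega$.

It now suffices to find one point of $\Omega$ with $\mathcal R_+\mathcal R_-\neq0$. Take the gaugino limit with $\phi_1\ne0,\pi$, the masses and energies of Table 1, and $m_R=m_L$. The table shows that $\zeta_{R1}\ne\zeta_{R2}$, so $p_R$ is a nonzero multiple of $Y^2$. By Result 2, $p_L(0)\neq0$. Both resultants are therefore nonzero, and they remain so at nearby points of $\Omega$ with large $|\mu|$.

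Positivity of $S_G$ follows from the continuity of (9) in the rates. ∎

## 4 Numerical Results

We now bound the size of $S_G$ at points with $d_e=0$. All numbers are evaluations of closed formulae; no scan or simulation is used. Masses are in TeV and cross-sections in fb. We take $s_W^2=0.23$, $\alpha=1/128$, $M_Z=0.0912$ and $M_W=c_WM_Z$.

We use the CLIC staging of [12], with $\sqrt{s_1}=1.5$, $\sqrt{s_2}=3$ and unpolarized positrons. For electron polarization $(-80\%,+80\%)$ the luminosities are $(2,\,0.5)\ \mathrm{ab}^{-1}$ at the lower energy and $(4,\,1)\ \mathrm{ab}^{-1}$ at the higher one. Thus

$$
\begin{aligned}
n_1&=900\,\sigma_{L1}+100\,\sigma_{R1},& n_2&=25\,\sigma_{L1}+225\,\sigma_{R1},\\
n_3&=1800\,\sigma_{L2}+200\,\sigma_{R2},\quad& n_4&=50\,\sigma_{L2}+450\,\sigma_{R2}.
\end{aligned}
$$

**Result 4.** *Let $m_L=0.9$, $m_R=2$, $|\mu|=20$ and $A_e=0$. For every $3\le\tan\beta\le12$ and every $\pi/4\le|\phi_1|\le\pi/2$ there are values of $|M_1|$, $M_2$ and $\phi_\mu$ such that $m_1=0.6$, $m_2=0.8$, the one-loop $d_e$ vanishes at first order in $m_e$, and*

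$$
S_G>8 .
$$

*For $|\phi_1|=\pi/3$ one has $S_G>15$. Both bounds hold even if the CPC theories may choose any $m_R\ge2$.*

The large value of $|\mu|$ keeps the error estimates short. The proof has four steps and uses Table 1.

| | $\sqrt s=1.5$ | $\sqrt s=3$ |
|---|---|---|
| $v,\ \ell$ | 0.355805, 0.573068 | 0.882466, 2.348260 |
| $D$ | 1.003710 | 1.000925 |
| $F_0,\ H_0$ | 0.730620, 0.607241 | 2.221367, 0.376519 |
| $F_1,\ H_1$ | 0.550161, 0.489018 | 1.652218, 0.500962 |
| $F_2,\ H_2$ | 0.424454, 0.383377 | 1.459722, 0.468676 |
| $\zeta_L$ for $\eta=+1$ | $1.494+0.891i$ | $1.163+0.716i$ |
| $\zeta_L$ for $\eta=-1$ | $1.291+0.037i$ | $1.118+0.317i$ |

*Table 1: Eq. (4) for $P=L$, $m_1=0.6$, $m_2=0.8$ and $m_L=0.9$.*

**Step 1: CPC rates.** For $\eta=+1$, Eq. (7) gives $|z|\le A_{L2}/\mathrm{Im}\,\zeta_{L2}$. Since $|\zeta_{L1}-\zeta_{L2}|<0.376$, Eq. (8) implies $A_{L1}\le1.526\,A_{L2}$, and so

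$$
\sigma_{L1}\le0.39\,\sigma_{L2}. \tag{10}
$$

For $\eta=-1$ we need a bound on $z$ that is uniform in $m_R$. Let a bar denote the average with the positive weight $w+\rho$. Cauchy–Schwarz gives

$$
|c_RD_jz+\gamma_R\bar e_{Rj}|\le\sqrt{\Sigma_{Rj}/G_{0j}}\,. \tag{11}
$$

The mean $\bar y=4v^3/(3G_0)$ equals $0.0449$ at $s_1$ and $0.3527$ at $s_2$. At $s_1$ we use

$$
\frac1{a+y}\le\frac1a-\frac y{a^2}+\frac{v^2}{a^2(a-v)} .
$$

Since $v^2/(a_{R1}-v)<0.034$, this gives $\bar e_{R1}\le1/a_{R1}$. At $s_2$, Jensen's inequality gives $\bar e_{R2}\ge1/(a_{R2}+0.3528)$. With $\kappa=2m_R^2-1\ge7$,

$$
\tau\equiv\frac{\bar e_{R1}}{\bar e_{R2}}\le\frac{1.3528+\kappa/9}{1+\kappa/2.25}<0.519 .
$$

Eliminating $\gamma_R$ from (11), with $|c_R|=23/27$, yields

$$
|z|\le\frac{\sqrt{\Sigma_{R1}/G_{01}}+\tau\sqrt{\Sigma_{R2}/G_{02}}}{|c_R|(D_1-\tau D_2)}
\le2.10\sqrt{\Sigma_{R1}}+0.781\sqrt{\Sigma_{R2}} .
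$$

Together with $|\zeta_{L1}-\zeta_{L2}|<0.331$, the first inequality in (8) gives

$$
\sqrt{\sigma_{L2}}\le0.773\sqrt{\sigma_{L1}}+0.483\sqrt{\sigma_{R1}}+0.36\sqrt{\sigma_{R2}} . \tag{12}
$$

**Step 2: The infimum.** For any real $t_k$, the inequality $(n_k^{CPV}-t_kn_k^{CPC})^2\ge0$ shows that the sum in (5) is at least

$$
2\sum_k(t_k-1)\,n_k^{CPV}-\sum_k(t_k^2-1)\,n_k^{CPC}.
$$

We choose $t$ so that the last sum is never positive.

For $\eta=-1$ take $t=(0.988,\,0.725,\,1.0162,\,0.87)$. The last sum is at most

$$
46.7\,\sigma_{L2}-33.3\,\sigma_{L1}-109\,\sigma_{R1}-102\,\sigma_{R2}.
$$

This is nonpositive by (12) and Cauchy–Schwarz, because

$$
46.7\left(\frac{0.773^2}{33.3}+\frac{0.483^2}{109}+\frac{0.36^2}{102}\right)<1 .
$$

For $\eta=+1$ take $t=(1.05,\,0.97,\,0.99,\,1)$. The last sum is at most $90.8\,\sigma_{L1}-35.8\,\sigma_{L2}$, which is nonpositive by (10).

Hence $S_G^2\ge\min(B_-,B_+)$, where, in terms of the CPV cross-sections,

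$$
\begin{aligned}
B_-&=45.32\,\sigma_{L2}-35.35\,\sigma_{L1}-126.15\,\sigma_{R1}-110.52\,\sigma_{R2},\\
B_+&=88.5\,\sigma_{L1}-36\,\sigma_{L2}-3.5\,\sigma_{R1}-4\,\sigma_{R2}.
\end{aligned} \tag{13}
$$

**Step 3: Mixing at finite $\mu$.** Let $|M_1|\in[0.599,0.601]$ and $M_2\in[0.799,0.801]$, with arbitrary phases. Split column $i$ of $N$ into a gaugino part $g_i$ and a higgsino part $h_i$.

By Weyl's inequality the four masses lie within $M_Z$ of $|M_1|,M_2,|\mu|,|\mu|$. For $i=1,2$ the higgsino rows of $\mathcal MN=N^*\mathrm{diag}(m_i)$ give

$$
|h_i|\le\frac{M_Z}{|\mu|-m_i}<0.0048 .
$$

The gaugino rows then give

$$
|\mathrm{diag}(M_1,M_2)\,g_i-m_ig_i^*|\le M_Z|h_i|<4.38\times10^{-4}.
$$

It follows that

$$
\big|m_1-|M_1|\big|,\ |m_2-M_2|<4.4\times10^{-4}. \tag{14}
$$

The gaps $M_2-m_1$ and $m_2-|M_1|$ exceed $0.197$. Reading the gaugino rows componentwise, with a suitable sign for each column, we find

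$$
|N_{21}|,\ |N_{12}|<0.0023,\qquad |N_{11}-e^{-i\phi_1/2}|,\ |N_{22}-1|<4\times10^{-4}.
$$

Unitarity also gives $|g_3|,|g_4|<0.0068$. Eq. (2) now implies $|z|<2\times10^{-5}$, $|\gamma_R|<0.006$ and

$$
\gamma_L^2=\gamma_0^2\,R\,e^{i\phi'},\qquad |R-1|<0.013,\quad|\phi'-\phi_1|<0.013 .
$$

Suppose $m_1=0.6$ and $m_2=0.8$. For $z=0$, Table 1 gives

$$
\sigma_{L1}=R\,(19.883-17.958\cos\phi'),\qquad
\sigma_{L2}=R\,(17.094-5.489\cos\phi').
$$

By (3), restoring $z$ changes $\sqrt{\Sigma_L}$ by at most $|z|D\sqrt{F_0+H_0}$. Each $\sigma_{Lj}$ therefore changes by less than $0.002$. Similarly, $\Sigma_R\le(F_0+H_0)\max|q_R|^2$ gives $\sigma_{Rj}<0.002$. Eq. (13) becomes

$$
B_->R\,(71.8+386\cos\phi')-0.7,\qquad B_+>R\,(1144-1392\cos\phi')-0.7 .
$$

In the stated range of $\phi_1$ we have $-0.013<\cos\phi'<0.721$, so both bounds exceed $64$. For $|\phi_1|=\pi/3$ we have $|\cos\phi'-\frac12|<0.013$, and both exceed $250$.

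**Step 4: The dipole moment.** We use the one-loop formulae (4.9)–(4.14) of [5]. Their loop functions can be written as

$$
f_1(x)=3x\int_0^1\frac{u^2\,du}{1-u+ux},\qquad
f_2(x)=6\int_0^1\frac{u(1-u)\,du}{1-u+ux}=\frac{3(x^2-1-2x\ln x)}{(x-1)^3}.
$$

Thus $0<f_1\le3/2$, and $f_2$ is positive and decreasing, with $f_2(0)=3$ and $f_2(1)=1$.

Put $\Phi_{iP}=f_2(m_P^2/m_i^2)/m_i$ and $t_W=s_W/c_W$. For $A_e=0$ and at first order in $m_e$, those formulae read

$$
\frac{d_e}{e}=\frac{\alpha\,m_e\tan\beta}{48\pi s_W^2}\ \mathrm{Im}\,(T_{LR}+T_Y+T_C),
$$

with

$$
\begin{aligned}
T_{LR}&=2t_W\,\mu\sum_i(N_{2i}+t_WN_{1i})^*N_{1i}^*\,\frac{\Phi_{iL}-\Phi_{iR}}{m_R^2-m_L^2},\\
T_Y&=\frac1{M_W\sin\beta}\sum_iN_{3i}^*\big[(N_{2i}+t_WN_{1i})^*\Phi_{iL}-2t_WN_{1i}^*\Phi_{iR}\big],\\
T_C&=\frac{4\mu M_2}{m_{C2}^2-m_{C1}^2}\left[\frac{f_1(m_{C1}^2/m_{\tilde\nu}^2)}{m_{C1}^2}-\frac{f_1(m_{C2}^2/m_{\tilde\nu}^2)}{m_{C2}^2}\right].
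\end{aligned}
$$

Weyl's inequality gives $m_{C1}>0.685$ and $m_{C2}^2-m_{C1}^2>394$ for the chargino masses. Hence $|T_C|<0.53$. The bounds of Step 3 give

$$
|T_Y|<13.2\times2.24\times\big[0.0048\,(1.68+1.26)+2\times0.0068\times0.151\big]<0.5 .
$$

They also show that the states $i\ge2$ contribute less than $0.03$ to $|T_{LR}|$. The state $i=1$ contributes

$$
2t_W^2|\mu|\,\frac{\Phi_{1L}-\Phi_{1R}}{m_R^2-m_L^2}\ e^{i(\phi_1+\phi_\mu)}(1+\epsilon),\qquad|\epsilon|<0.006 .
$$

Since $f_2(2.27)>0.63$ and $f_2(11)<0.202$, the fraction exceeds $0.22$ and the real prefactor exceeds $2.6$. This term dominates the others, so $d_e$ has opposite signs at $\phi_1+\phi_\mu=\pm\pi/2$.

Consider the box formed by the two mass intervals of Step 3 and $|\phi_1+\phi_\mu|\le\pi/2$. By (14) and the last statement, each of the continuous functions $m_1-0.6$, $m_2-0.8$ and $d_e$ has opposite signs on the corresponding pair of faces. The Poincaré–Miranda theorem gives a common zero. Step 3 applies at this point, which proves Result 4. ∎

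The zero of $d_e$ is a cancellation of the kind proposed in [2,3]. The bound of [1] requires $\phi_\mu$ to be tuned at the level of $10^{-4}$. Higher loops will shift the required value, but the estimates of Step 3 hold for every $\phi_\mu$.

For equal smuon and selectron masses, the $\tan\beta$-enhanced part of $a_\mu$ follows from the expression for $d_e/e$ by the replacements $m_e\to2m_\mu^2$ and $\mathrm{Im}\to\mathrm{Re}$ [5]. Its magnitude stays below $2.5\times10^{-10}$, compatible with $a_\mu^{\rm exp}-a_\mu^{\rm SM}=(3.8\pm6.3)\times10^{-10}$ [13].

## 5 Conclusion

The impact of CP-odd phases on CP-even cross-sections, found in [4] at fixed real parameters, survives when all neutralino couplings are left free. For $\tilde\chi_1^0\tilde\chi_2^0$ production this requires two energies. Four polarized rates then separate almost every point of the complex MSSM from all CP-conserving neutralino sectors with the same measured masses. In the gaugino limit with $|M_1|<M_2\le m_L$, the sharp inequality (6) detects every nontrivial $\phi_1$. The global significance can exceed 15 at vanishing one-loop $d_e$.

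As in [4], the quoted significances refer to tree-level rates with statistical errors only. They assume known masses, full efficiency and no background; a common efficiency $\varepsilon$ multiplies $S_G$ by $\sqrt\varepsilon$. An experimental projection would also have to include radiative corrections, beam spectra and systematic errors.
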